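\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
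\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\FDiff}{FDiff}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\title{Formally trivial contact mapping classes of infinite order\\ on doubled Liouville domains times a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a Liouville domain of dimension at least $4$. We show that the product of its double with a circle always has infinitely many formally trivial contact mapping classes. It has infinitely many independent ones of infinite order if $W$ contains a rationally essential $2$-sphere. For the standard $\Sph^{2n}\times\Sph^1$ with $n\geq2$, the smoothly trivial contact mapping classes form a group that is not finitely generated, whereas for $n=1$ this group is $\Z$.
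\end{abstract}

\section{Introduction}

Let $(V,\xi)$ be a closed manifold with a cooriented contact structure. The contact mapping classes that differential topology does not detect are described by the forgetful homomorphisms
\[
\pi_0\Diff(V,\xi)\longrightarrow\pi_0\FDiff(V,\xi)\longrightarrow\pi_0\Diff(V).
\]
The middle group is that of \emph{formal contactomorphisms}: diffeomorphisms $f$ equipped with a path of bundle isomorphisms over $f$, going from $df$ to one that preserves $\xi$ and its conformal symplectic structure. We write $\cK$ for the kernel of the composition, which consists of the \emph{smoothly trivial} classes. We write $\cE\subset\cK$ for the kernel of the first arrow, which consists of the \emph{formally trivial} classes. By Gray's theorem, $\cK$ is a quotient of the fundamental group at $\xi$ of the space $\Cont(V)$ of contact structures.

Gompf \cite{Gom98} found an element of infinite order in $\cK$ for the tight $\Sph^2\times\Sph^1$. Ding and Geiges \cite{DG10} then showed that $\cK$ and $\pi_1\Cont(V)$ are infinite cyclic in that case. Gironella \cite{Gir18} extended Gompf's example to the products $\cD W\times\Sph^1$, where $\cD W$ is the double of the stabilization $W$ of a Weinstein domain with trivial complex tangent bundle. His invariant is formal, and he asked for elements of infinite order in $\cE$. Fern\'andez and Mu\~noz-Ech\'aniz \cite{FM22} found such elements on connected sums of $3$-manifolds. In higher dimensions, other non-trivial elements of $\cK$ appear in \cite{Bou06,MN16}, and braid groups were found in contact mapping class groups of open manifolds in \cite{LZ18}.

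Here we work on Gironella's manifolds, with all his hypotheses on $W$ removed. Let $W$ be a connected Liouville domain of dimension $2n$, with completion $(\wh W,\lambda)$ and Liouville field $Z$. Choose $f\colon\wh W\to\R$ proper and bounded below, with $W=\{f\leq0\}$, $df(Z)\geq0$ everywhere and $df(Z)>0$ on $\partial W$. With $\Sph^1=\R/\Z$, set
\[
X=\wh W\times\R_p\times\Sph^1_\theta,\qquad V=\{p^2+f=0\}=\cD W\times\Sph^1,\qquad \xi=\ker(\lambda+p\,d\theta)|_V .
\]
We denote countably infinite direct sums by $\Z^\infty$ and $\Z_2^\infty$.

\begin{thm}\label{ThmMain}
Let $W$ be any connected Liouville domain of dimension $2n\geq4$. Then $\pi_0\Diff(\cD W\times\Sph^1,\xi)$ has a normal subgroup $\cG$, consisting of formally trivial classes, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If some map $\Sph^2\to W$ is non-zero in $H_2(W;\Q)$, then $\cG$ surjects onto $\Z^\infty$.
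\item With no assumption on $W$, the group $\cG$ surjects onto $\Z_2^\infty$.
\end{enumerate}
\end{thm}

The choice $\wh W=T^*\Sph^2\times\C^{n-2}$ gives the classes requested in \cite{Gir18} in every dimension above $3$. For $n\geq3$ this $W$ even satisfies the hypotheses made there.

\begin{cor}\label{CorInf}
For each $n\geq2$, the Weinstein fillable manifold $(\Sph^2\times\Sph^{2n-2}\times\Sph^1,\xi)$ has formally trivial contact mapping classes of infinite order. For $n\geq4$, its group $\cE$ contains $\Z^\infty$.
\end{cor}

Part (b) implies that the theorem of Ding and Geiges has no analogue in any higher dimension.

\begin{cor}\label{CorGen}
Let $\wh W=T^*Q\times\C^{n-q}$, where $Q$ is closed and connected of dimension $q\leq n-2$. Then $\cE$ is abelian, and none of the groups $\cE$, $\cK$, $\pi_1(\Cont(V),\xi)$ is finitely generated. This applies to the standard $\Sph^{2n}\times\Sph^1$ for all $n\geq2$.
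\end{cor}

We also show that the triviality assumption can be deleted from the main theorem of \cite{Gir18} itself.

\begin{prop}\label{PropRot}
Let $F$ be any connected Liouville domain, with a function $f_F$ as above. Take $\wh W=\wh F\times\C$ and $f=f_F+|z|^2$. The diffeomorphism $\Psi(x,z,p,\theta)=(x,e^{2\pi i\theta}z,p,\theta)$ of $V$ is smoothly isotopic to a contactomorphism $\Psi_c$ whose square has infinite order in $\cK$.
\end{prop}

The starting point for Theorem \ref{ThmMain} is a dichotomy due to Cieliebak and Eliashberg \cite[Section 6]{CE14}. A non-trivial smooth pseudo-isotopy from the identity to itself yields either a non-trivial element of $\cK$, or a compactly supported symplectomorphism of the symplectization in the same pseudo-isotopy class. We exclude the second alternative for a large supply of pseudo-isotopies.

Our invariant is modelled on the second Hatcher--Wagoner obstruction \cite{HW73}, seen through parametrized fixed point theory as in \cite{GN94,KP24}. We define and compute it directly. Its vanishing for symplectomorphisms is proved with Floer's equation on a torus, by Gromov's method \cite{Gro85} of deforming an equation to one without solutions. Related vanishing results are due to Laudenbach \cite{Lau76} for non-singular closed $1$-forms, and to Courte and Porcelli \cite{CP25} for families of nearby Lagrangians.

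\begin{remark}
We do not know whether $\cE$ has elements of infinite order for \emph{every} $W$, in particular for $\Sph^{2n}\times\Sph^1$. For that manifold and $n\geq3$, the group of smooth pseudo-isotopy classes is torsion \cite{HW73}, so a different kind of invariant would be needed. Our contactomorphisms are also not explicit, since they come from an $h$-principle.
\end{remark}

\section{Preliminaries}

Section \ref{SubPseudo} recalls symplectic pseudo-isotopies and compares $\cE$ with $\cK$. Section \ref{SubFix} defines the invariant.

For a product $M=M'\times\Sph^1$ we write $\wt M=M'\times\R$, with last coordinate $\theta$. We denote by $R_\delta$ the translation of $\theta$ by $\delta$, and put $T=R_1$. Flows on $M$ are lifted to $\wt M$ without change of notation.

\subsection{Pseudo-isotopies and formal classes}\label{SubPseudo}

The Liouville flow $L_a$ of $X$ preserves $\theta$ and commutes with $R_\delta$. It identifies the symplectization $N=V\times\R_r$ with an open subset of $X$.

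A \emph{pseudo-isotopy} is a diffeomorphism $P$ of $N$ that is the identity for $r\ll0$ and has the form $(v,r)\mapsto(P_+(v),r+g(v))$ for $r\gg0$. It is \emph{symplectic} if it preserves the symplectic form, and also the Liouville form for $r\gg0$. In that case $P_+$ is a contactomorphism. The corresponding groups are denoted $\cP(V)$ and $\cP(V,\xi)$.

\begin{thm}[{\cite[Theorem 6.8]{CE14}; see also \cite[Chapter 14]{CE12}}]\label{ThmCE}
For a closed contact manifold of dimension at least $5$, the map $\pi_0\cP(V,\xi)\to\pi_0\cP(V)$ is surjective.
\end{thm}

The classes $[P_+]$ with $P\in\cP(V,\xi)$ form a normal subgroup $\cN$ of $\pi_0\Diff(V,\xi)$. The group in Theorem \ref{ThmMain} will be $\cG=\cN\cap\cE$. We will obtain formal triviality from the following finiteness property.

\begin{lemma}\label{LemPoly}
The group $\cK/\cE$ is polycyclic.
\end{lemma}

\begin{proof}
The homotopy fibre of $\FDiff(V,\xi)\to\Diff(V)$ is the loop space of the space $\mathcal A$ of almost contact structures. Hence $\cK/\cE$ is a subquotient of $\pi_1\mathcal A$. Now $\mathcal A$ is a space of sections of a bundle over $V$, and the components of the fibre are homotopy equivalent to $SO(2n+1)/U(n)$. This manifold is compact and simply connected, so its homotopy groups are finitely generated and abelian. Induction over the cells of $V$, using the fibrations given by restriction of sections, shows that $\pi_1\mathcal A$ is polycyclic.
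\end{proof}

\subsection{A fixed point invariant}\label{SubFix}

Let $M$ be $N$ or $X$, and let $B$ be a rectangle. Consider a smooth family $(f_b)_{b\in B}$ of self-maps of $\wt M$ commuting with $T$. Its \emph{fixed set} is
\[
\{(b,[x])\in B\times M: f_b(x)=x\}.
\]
Assume that this set is compact and misses $\partial B\times M$. After a small perturbation it is a closed surface $\Sigma$, cut out transversally. Its tangent bundle is the kernel of the surjection
\[
TB\oplus TM\to TM,\qquad(\dot b,\dot x)\mapsto\partial_bf(\dot b)+(df_b-1)\dot x,
\]
so $\Sigma$ is stably framed. We define
\[
\fix(f)\in\Pi:=H_2(W;\Z)\oplus\Z_2
\]
as follows. The first component is the image of $[\Sigma]$ under the projection $M\to\wh W$. The second is the class in $\Omega_1^{fr}=\Z_2$ of a regular level of $\theta\colon\Sigma\to\Sph^1$.

Both components depend only on the class of $\Sigma$ in the framed bordism group of $M$. In particular, $\fix(f)$ is unchanged if the family is conjugated by a diffeomorphism of $M$ homotopic to the identity. We will often use the following consequence of transversality.
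\begin{quote}
\emph{Cube rule.} If a family parametrized by a $3$-cube has compact fixed set and no fixed point over the edges, then the signed sum of the invariants of the six faces is zero.
\end{quote}

A \emph{crossing field} is a vector field $\nu$ on $N$ that equals $\partial_r$ outside a compact set and whose trajectories all run from $r=-\infty$ to $r=+\infty$. The map $P\mapsto P_*\partial_r$ identifies pseudo-isotopies with crossing fields, and $P_+$ is the holonomy from bottom to top. We write $\nu_a$ for the flow of $\nu$.

\begin{definition}
For an integer $l\geq1$ and a large $a_0$, let $I_l(P)=I_l(\nu)\in\Pi$ be the invariant $\fix$ of the family
\[
R_{-\delta}\circ\nu_a,\qquad(a,\delta)\in[0,a_0]\times[l,l+1].
\]
\end{definition}

\begin{lemma}\label{LemInv}
This defines a homomorphism $I=(I_l)_{l\geq1}\colon\pi_0\cP(V)\to\bigoplus_{l\geq1}\Pi$.
\end{lemma}

\begin{proof}
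Suppose that $\nu=\partial_r$ on $\{|r|\geq C\}$. A fixed point is a trajectory segment in $\wt N$ from some $x$ to $R_\delta x$. It has duration $a>0$ and its ends have the same height $r$. The levels with $|r|\geq C$ are only crossed upwards, so the segment lies in $\{|r|<C\}$. The fixed set is thus compact, and $a<a_0$ as soon as $a_0$ exceeds the time needed to cross this slab. Moreover $\delta\notin\Z$, since $\nu$ has no closed orbit in $N$. Hence $I_l$ is defined. It vanishes for $l>a_0\max|d\theta(\nu)|$, and it is isotopy invariant by the cube rule.

Given $P_1$ and $P_2$, conjugate $P_2$ by a large downward translation. The field of $P_1P_2$ then consists of the field of $P_1$ stacked above that of $P_2$. Each segment as above stays in one of the two slabs, so $I_l$ is additive.
\end{proof}

\section{Contact mapping classes of infinite order}

This section proves Theorem \ref{ThmMain}. The proof has three steps.
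\begin{enumerate}[align=left,leftmargin=*,label=Step \arabic*.]
\item We construct pseudo-isotopies with $P_+=\Id$ and independent invariants.
\item For a compactly supported symplectomorphism $\psi$ of $N$, we express $I_l(\psi)$ as the fixed point invariant of a family of Hamiltonian diffeomorphisms of $\wt X$.
\item We show that the invariant of this family vanishes.
\end{enumerate}

\paragraph{Step 1.} We prove the following statement.

\begin{prop}\label{PropReal}
Let $k\geq2$. In each of the following cases there is $P\in\cP(V)$ with $P_+=\Id$, with $I_l(P)=0$ for $l<k-1$, and with the stated property.
\begin{enumerate}[label=(\roman*)]
\item Given a spherical class $\beta\in H_2(W;\Z)$, the first component of $I_{k-1}(P)$ is $\pm\beta$.
\item For $k$ odd, the second component of $I_{k-1}(P)$ is non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=2n+1\geq5$. Let $d=1$ in case (i) and $d=2$ in case (ii).

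\smallskip\noindent\emph{A domain that overlaps one of its translates.}
Choose an embedded $2$-sphere $S\subset V$ and a small $(m-d)$-disc $Y_0\subset V$ as follows.
\begin{itemize}
\item In case (i), $S$ projects to $\beta$ and $Y_0$ is disjoint from $S$. Such an $S$ exists because $W\subset\cD W$ and $m\geq5$.
\item In case (ii), $S$ is a standard sphere in a chart and $Y_0$ is a normal disc to $S$.
\end{itemize}
Join $\partial Y_0$ to $S\setminus Y_0$ by an embedded arc $\gamma$. Its interior avoids $S\cup Y_0$, except that in case (i) it crosses $Y_0$ once, transversally, at the centre.

The abstract union $Y=Y_0\cup\gamma\cup S$, glued only at the ends of $\gamma$, is homotopy equivalent to $\Sph^2$. It maps to $V$ with a single double point. We choose $\gamma$ so that $\theta$ increases by $k$ along a path in $Y$ from the centre of $Y_0$ to the other preimage of that point. Then $Y$ lifts to an embedding in $\wt V$, and it has a thin regular neighbourhood $U$ with these properties.
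\begin{itemize}
\item We have $U\cap T^jU=\emptyset$ for $j\neq0,\pm k$. The sets $A=U\cap T^{-k}U$ and $A'=T^kA$ are disjoint.
\item In suitable coordinates $(y_1,y_2)\in\R^d\times\R^{m-d}$, the thickening of $Y_0$ is $\D^d\times2\D^{m-d}$ and $A=\D^d\times\D^{m-d}$.
\item Both $\partial\D^d\times\D^{m-d}$ and $T^k(\D^d\times\partial\D^{m-d})$ lie in $\partial U$.
\end{itemize}
Set $e_0(y_1)=(y_1,0)$ and $\Delta=T^k(\{0\}\times\D^{m-d})\subset A'$.

\smallskip\noindent\emph{An isotopy of $U$.}
There is a loop $e_s\colon\D^d\to U$ of neat embeddings, based at $e_0$ and constant near $\partial\D^d$, whose trace $e\colon[0,1]\times\D^d\to U$ represents a generator of $\pi_{d+1}(U)=\pi_{d+1}(\Sph^2)$. For $d=1$ this follows from general position. For $d=2$, the disc $e_0$ is boundary-parallel. We can therefore identify $U$, after smoothing corners, with $\Sph^2\times\D^{m-2}$ in such a way that $e_0(y_1)=(*,y_1,0)$. We then take $e_s(y_1)=(h(s,y_1),y_1,0)$, where $h$ represents the Hopf class and equals $*$ near the boundary.

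Extend $e_s$ to an isotopy $c'_s$ supported in the interior of $U$. The compact set $(c_1')^{-1}(A')$ misses $e_0(\D^d)$ and $\partial\D^d\times\D^{m-d}$. We may thus precompose $c'_s$ with an isotopy that contracts $A$ towards $e_0(\D^d)$ in the $y_2$-direction. This gives an isotopy $c_s$ of $\wt V$, supported in the interior of $U$, such that
\[
c_0=\Id,\qquad c_s\circ e_0=e_s,\qquad c_1(A)\cap A'=\emptyset .
\]
After a small perturbation of $c_s$, and hence of $e_s$, the curves
\[
C=\{(s,x)\in[0,1]\times A: c_s(x)=T^kx\}\quad\text{and}\quad C_0=e^{-1}(\Delta)
\]
are cut out transversally. Each point of either curve determines a path $\sigma\mapsto c_{\sigma s}(x)$, $\sigma\in[0,1]$, from $A$ to $A'$; for $C_0$ we take $x=e_0(y_1)$. So each curve is framed and sweeps out a class in $H_2(U,A\sqcup A')=H_2(U)$.

These data agree for $C$ and $C_0$, up to sign. To see this, consider the equation
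\[
c_s(y_1,\epsilon y_2)=T^k(\epsilon y_1,y_2),\qquad\epsilon\in[0,1].
\]
It has no solution for $s\in\{0,1\}$. If $|y_1|=1$ or $|y_2|=1$, one side lies in $\partial U$, where $c_s$ is the identity, and a solution would give a point of $A\cap A'$. The solution set is therefore a framed cobordism between $C$ and $C_0$, and it carries paths from $A$ to $A'$.

In case (i), $\Delta$ cuts $U$ into a ball containing $A$ and a piece containing $S$. The curve $C_0$ bounds the region of the square that $e$ sends to the second piece. The class swept out by $C_0$ is, up to sign, the image of this region. It equals $\pm[S]$, because $e$ generates $\pi_2(U)$.

In case (ii), collapsing the complement of $A'$ and projecting $A'$ to $\D^2$ gives a map $U\to\D^2/\partial\D^2$. It has degree $\pm1$ on $S$, so its composition with $e$ generates $\pi_3(\Sph^2)$. The curve $C_0$ is the framed preimage of the centre. Hence $[C]\neq0$ in $\Omega_1^{fr}$.

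\smallskip\noindent\emph{A crossing field.}
Let $\tau=r+\theta$ on $\wt N$. The coordinates $(x,\tau)$ present $N$ as $\wt V\times[0,1]$ with $(x,1)\sim(T^{-1}x,0)$, and in them $\partial_r=\partial_\tau$. Fix a smooth $\mu\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Let $\nu^s$ be the vector field whose trajectories in $\wt V\times[0,1]$ are $\tau\mapsto(c_{s\mu(\tau)}(x),\tau)$. It equals $\partial_r$ outside a compact set, and its return map on $\{\tau=0\}$ is $g_s=T^{-1}c_s$.

For $x\in U$ and $1\leq j\leq k$ we have $g_s^j(x)=T^{-j}c_s(x)$. The orbit of $x$ returns to $U$ only if $c_s(x)\in A'$. It then does so after exactly $k$ steps, at a point of $A$. Since $c_1(A)\cap A'=\emptyset$, every orbit of $g_1$ meets $U$ at most twice. So $\nu^1$ is a crossing field. We also see that $g_s$ has no periodic point of period less than $k$, and that its $k$-periodic points form $k$ disjoint copies of $C$.

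Apply the cube rule to $R_{-\delta}\circ\nu^s_a$, with $(s,a,\delta)\in[0,1]\times[0,a_0]\times[l,l+1]$ and $a_0$ large. The fixed set is compact, as in Lemma \ref{LemInv}. Since $d\tau(\nu^s)=1$, every fixed point has $a=\delta$. There is none for $s=0$. The face $\delta=j\in\Z$ contributes the closed orbits of period $j$. Consequently $I_l(\nu^1)=0$ for $l<k-1$, and $I_{k-1}(\nu^1)$ is, up to sign, the invariant of the surface $C\times\Sph^1$ of closed orbits of period $k$.

The orbit through $(s,x)\in C$ projects in $\cD W$ to the same loop as the path $\sigma\mapsto c_{\sigma s}(x)$. In case (i) the first component is therefore $\pm\beta$.

For the second component we may use the level $\tau=0$, since $\tau$ and $\theta$ are homotopic maps $N\to\Sph^1$. Near this level the family is $(x,\tau)\mapsto(g_s^k(x),\tau+a-k)$. The level is thus the framed curve of $k$-periodic points of $g_s$. Its $k$ copies of $C$ are permuted by $g_s$, which preserves their framings. Its class is $k[C]$, and this is non-zero in case (ii).

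\smallskip\noindent\emph{Making the holonomy trivial.}
Let $\iota(v,r)=(v,-r)$ and $\bar\nu=-\iota_*\nu^1$. The holonomy of the crossing field $\bar\nu$ is inverse to that of $\nu^1$. The map $R_{-\delta}\circ\bar\nu_a$ increases $r-\theta$ by $a+\delta>0$, so $I(\bar\nu)=0$. Stacking $\bar\nu$ above $\nu^1$ gives the required $P$.
\end{proof}

\paragraph{Step 2.}
Let $\psi$ be a compactly supported symplectomorphism of $N$, extended to $X$ by the identity. Fix $l\geq1$. Let $K=V\times[-C,C]$ contain the support of $\psi$. The flow $\rho_\delta=\psi^{-1}R_\delta\psi$ on $\wt X$ is free, preserves $K$, and agrees with $R_\delta$ outside $K$. In particular $\rho_1=T$.

The crossing field of $\psi$ has flow $\psi L_a\psi^{-1}$, and $\psi$ is homotopic to the identity of $N$. Hence $I_l(\psi)=\fix(\rho_{-\delta}\circ L_a)$. This may be computed in $X$, since the family has no fixed point outside $N$. Denote by $S_a$ the translation $p\mapsto p+a$.

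\begin{lemma}\label{LemSwap}
For $a_0$ large, $I_l(\psi)=\fix(\rho_{-\delta}\circ S_a)$, where $(a,\delta)$ ranges over $B=[0,a_0]\times[l,l+1]$.
\end{lemma}

\begin{proof}
Let $\Phi_a$ be either $L_a$ or $S_a$. It preserves $\theta$, and $\Phi_{a_0}(K)\cap K=\emptyset$ for large $a_0$. Write $\rho_{-\delta}=(\rho',\rho'')$, where $\rho''$ is the $\theta$-component, and set
\[
\rho^s_{-\delta}=\bigl(\rho',\,(1-s)\rho''+s(\theta-\delta)\bigr),\qquad s\in[0,1].
\]
This map sends $K$ into $K$ and equals $R_{-\delta}$ outside $K$.

Consider the family $\rho^s_{-\delta}\circ\Phi_a$ over $[0,1]\times B$. At a fixed point $x$ we must have $\Phi_a(x)\in K$, and therefore $x\in K$. So the fixed set is compact and misses the face $a=a_0$. On the faces $s=1$ and $\delta\in\Z$ the maps decrease $\theta$ by $\delta$, so they have no fixed point. The edge $s=a=0$ has none either, because $\rho$ is free. By the cube rule, the invariant of the face $s=0$ is determined by that of the face $a=0$. The latter does not involve $\Phi$.
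\end{proof}

Write $b=(a,\delta)$ and $f_b=\rho_{-\delta}\circ S_a$. Let $\omega$ be the symplectic form of $X$, and define Hamiltonian fields by $\iota_{\vf_H}\omega=-dH$. On $\wt X$, the flows $\rho$ and $S$ are generated by $p\circ\psi$ and $-\theta$. Up to a function of $t$, the path $t\mapsto\rho_{-\mu(t)\delta}\circ S_{\mu(t)a}$ is thus generated by the $1$-periodic Hamiltonian
\[
H^0_{b,t}+G_{b,t},\qquad H^0_{b,t}=-\mu'(t)(\delta p+a\theta),
\]
where $G_{b,t}$ is $T$-invariant and supported in $K$.

Enlarge $K$ slightly and perturb $G$ over the interior of $B$, so that the fixed set $\Sigma$ of the time-one maps is cut out transversally. This is possible because Hamiltonian perturbations move the endpoint of a trajectory in any direction. The surface $\Sigma$ is the space of pairs formed by $b\in B$ and a $1$-periodic orbit in $\wt X$, modulo $T$. There is no such orbit for $b\in\partial B$.

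\paragraph{Step 3.} We now prove the rigidity statement.

\begin{prop}\label{PropVan}
Every compactly supported symplectomorphism $\psi$ of $N$ satisfies $I(\psi)=0$.
\end{prop}

The idea is to switch off $G$ on part of a long torus, which produces a null-cobordism of $\Sigma$. We do this with an auxiliary parameter $\zeta\in\D^2\subset\C$, which will serve to control the framing.

The functions
\[
q_\zeta(x)=\operatorname{Re}(\zeta e^{2\pi ix})+(1-|\zeta|^2)\cos4\pi x
\]
on $\R/\Z$ are non-zero and have mean zero. By compactness there is $\varepsilon>0$ such that each $q_\zeta$ is at least $\varepsilon$ on some interval of length $\varepsilon$, and at most $-\varepsilon$ on another. Let $\chi\colon\R\to[0,1]$ be smooth and monotone, equal to $0$ below $-\varepsilon$ and to $1$ above $\varepsilon$. For $\ell>0$ define $\chi_\zeta(s)=\chi(q_\zeta(s/\ell))$ on $\R/\ell\Z$. This function has total variation at most $4$. It equals $0$ on an interval of length $\varepsilon\ell$, and $1$ on another. For $|\zeta|=1$ the functions $\chi_\zeta$ are the translates of $\chi_1$.

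Write $\wt X=\wh W\times\C$ with $z=p+i\theta$. Take $J=J_W\oplus i$, where $J_W$ is compatible with $d\lambda$ and of contact type at infinity. Let $\T=\R/\ell\Z\times\R/\Z$, with coordinates $(s,t)$. For $(\zeta,b,\sigma)\in\D^2\times B\times[0,1]$ we consider maps $u\colon\T\to\wt X$, modulo $T$, with $\langle c_1(X),u\rangle=0$ and
\begin{equation}\label{EqFloer}
\partial_su+J\bigl(\partial_tu-\vf_H(u)\bigr)=0,\qquad H=H^0_{b,t}+(1-\sigma\chi_\zeta(s))\,G_{b,t}.
\end{equation}

\begin{lemma}\label{LemModuli}
For $\ell$ large, the space of solutions $(\zeta,b,\sigma,u)$ is compact. It contains no point with $\sigma=1$ or $b\in\partial B$. Its part with $\sigma=0$ consists of the $s$-independent solutions, and is therefore $\D^2\times\Sigma$.
\end{lemma}

\begin{proof}
The form $\omega$ is exact and $H(u)$ is a well-defined function on $\T$. Hence
\[
\int_\T|\partial_su|^2=\int_\T(\partial_sH)(u)\leq4\sigma\max|G|.
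\]
This proves the last assertion. It also shows that every interval of length $\varepsilon\ell$ contains an $s$ for which the loop $x=u(s,\cdot)$ satisfies
\begin{equation}\label{EqAlmost}
\int_0^1|\dot x-\vf_H(x)|^2\,dt\leq\frac{4\max|G|}{\varepsilon\ell}.
\end{equation}
On the other hand, every loop $x$ in $\wt X$ satisfies $\int_0^1d\theta(\dot x-\vf_{H^0})\,dt=\delta\geq1$. So the left side of \eqref{EqAlmost} is at least $1$ whenever $\vf_H=\vf_{H^0}$ along $x$.

If $\sigma=1$, choose $s$ with $\chi_\zeta(s)=1$. This gives a contradiction for large $\ell$.

Suppose that solutions with $b\in\partial B$ exist for a sequence $\ell\to\infty$, and choose $s$ with $\chi_\zeta(s)=0$. By the above, the resulting loops eventually meet $K$. The fields $\vf_H$ are bounded, so the loops are bounded in $W^{1,2}$ modulo $T$. A subsequence converges to a $1$-periodic orbit of $H^0_b+G_b$ with $b\in\partial B$, and there is no such orbit.

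Now fix $\ell$ and write $u=(w,z)$. Every solution meets the interior of $K$. Otherwise $\partial_sz+i\partial_tz=i\,\vf_{H^0}$, which is impossible after integration over $\T$. In any case $\partial_sz+i\partial_tz$ is uniformly bounded. The Green kernel on $\T$ is integrable, so $z$ has bounded oscillation, and is bounded modulo $T$. The map $w$ is holomorphic wherever it leaves a fixed compact set, so it is bounded by the maximum principle. Finally, $\bar\partial_Ju$ is bounded and $\int u^*\omega=0$, which bounds $\int|du|^2$. Exactness excludes bubbling, and compactness follows \cite[Chapter 4]{MS12}.
\end{proof}

The linearization $\bD_u$ of \eqref{EqFloer} in $u$ is a real Cauchy--Riemann operator of index $0$. Such operators deform linearly to complex linear ones, so their index bundles have a complex orientation. We compare this with the framing of $\Sigma$.

\begin{lemma}\label{LemLinear}
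Let $E\to\Sph^1$ be a Hermitian bundle, with a symplectic connection $\nabla$ of holonomy $\Gamma$. The operator $\bD=\partial_s+J\nabla_t$ on the pull-back of $E$ to $\T$ has the same kernel and cokernel as $\Gamma-1\colon E_0\to E_0$. In families, this identifies $\ind\bD$ with $E_0-E_0$. The resulting stable trivialization induces the complex orientation.
\end{lemma}

\begin{proof}
The operator $J\nabla_t$ is self-adjoint. So $\|\bD\eta\|^2=\|\partial_s\eta\|^2+\|\nabla_t\eta\|^2$, and likewise for the adjoint of $\bD$. Thus $\bD$ is the direct sum of an invertible operator, on the sections with zero mean in $s$, and of $J\nabla_t$, on the sections independent of $s$.

On sections over $[0,1]$, consider the pair $\eta\mapsto(J\nabla_t\eta,\ \eta(1)-\eta(0))$. Both components are onto. The first, restricted to the kernel of the second, is $J\nabla_t$ on $\Sph^1$. The second, restricted to the kernel of the first, is $\Gamma-1$. This gives the identifications, naturally in families. To compare orientations, deform $\nabla$ linearly to a unitary connection, for which all these maps are complex linear.
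\end{proof}

At $\sigma=0$ the operator $\bD_u$ has this form, with $\nabla$ the linearized flow and $\Gamma$ the differential of the time-one map. Including the derivative in $b$ in the same reduction, we find that \eqref{EqFloer} is regular at $\sigma=0$. We also find that the stable isomorphism $T\Sigma\cong TB\oplus\ind\bD$, combined with Lemma \ref{LemLinear}, is the framing of Section \ref{SubFix}.

To obtain regularity elsewhere, add to \eqref{EqFloer} a small inhomogeneous term depending on $(\zeta,b,\sigma,s,t,u)$. We take it $T$-invariant, supported where $u\in K$, and zero for $\sigma=0$. Choose it generically for $\zeta=1$, extend it over $|\zeta|=1$ by translation in $s$, and then extend it generically over $\D^2$.

The compactness argument still applies, and for a small term there is still no solution with $\sigma=1$ or $b\in\partial B$. Every solution meets the interior of $K$, so unique continuation and the Sard--Smale theorem give transversality. We obtain two compact oriented manifolds.
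\begin{itemize}
\item The solutions with $\zeta=1$ form a $3$-manifold $\cM$ with boundary $\Sigma$. Its tangent bundle is stably isomorphic to $\ind\bD$.
\item All solutions together form a $5$-manifold with corners $\cM^+$. Its faces are $\D^2\times\Sigma$ and $(\R/\ell\Z)\times\cM$, where $(s_0,u)$ stands for the solution $u(\cdot+s_0,\cdot)$.
\end{itemize}

\begin{proof}[Proof (Proposition \ref{PropVan})]
By Lemma \ref{LemLinear}, $\Sigma$ is the oriented boundary of $\cM$, up to a global sign. The map $u\mapsto u(0,0)$ extends $\Sigma\to X$. So the first component of $I_l(\psi)$ vanishes.

For the second component, let $\vartheta(u)=\theta(u(0,0))\in\Sph^1$, and let $\cS\subset\cM$ be a generic level of $\vartheta$. We must show that the framed curve $\partial\cS$ is trivial in $\Omega_1^{fr}$. As for any oriented surface, this class is the obstruction $w_2$ to extending the stable framing over $\cS$. It is therefore the relative $w_2$ of $\ind\bD$, trivialized over $\partial\cS$ by Lemma \ref{LemLinear}.

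Close up $\cS$ with a second copy of itself, to get a surface $\wh\cS$. Over the second copy, replace $u$ by the $s$-independent map $u(0,t)$. Use there the operators $\partial_s+J\nabla_t$, for any family of symplectic connections extending those on $\partial\cS$. By Lemma \ref{LemLinear}, the trivialization of the index bundle extends over the second copy. Hence $[\partial\cS]=\langle w_2(\ind),[\wh\cS]\rangle$.

Now deform the operators to complex linear ones, so that $w_2$ is the reduction of $c_1$. The index theorem for families \cite{AS71} states here that $c_1(\ind)$ is the integral over the fibre $\T$ of $\ch_2$ of the pulled-back bundle $TX$. Let $\Omega$ be a closed $4$-form representing $\ch_2(TX)$, and let $\ev(u,s,t)=u(s,t)\in X$. The second copy contributes nothing, because its evaluation map factors through a $3$-manifold. Thus $[\partial\cS]$ is the parity of the integer
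\[
\int_{\cS\times\T}\ev^*\Omega .
\]

We show that this integer is zero. The form $\ev^*\Omega$ vanishes on $\Sigma\times\T$, where $\ev$ is independent of $s$. By Stokes' theorem the integer does not depend on the level $\cS$, so it equals $\pm\int_{\cM\times\T}\ev^*\Omega\wedge d\vartheta$. Since $u$ takes values in $\wt X$, the form $\ev^*d\theta-d\vartheta$ is the differential of the real function $\theta(u(s,t))-\theta(u(0,0))$. Using Stokes' theorem again, the integer equals
\[
\pm\int_{\cM\times\T}\ev^*(\Omega\wedge d\theta).
\]
Finally, pull back the closed form $\Omega\wedge d\theta$ by the map $\cM^+\times\Sph^1\to X$ given by $u(0,t)$. On the face $(\R/\ell\Z)\times\cM\times\Sph^1$ this map is $\ev$. On the face $\D^2\times\Sigma\times\Sph^1$ it factors through the $3$-manifold $\Sigma\times\Sph^1$. By Stokes' theorem the last integral vanishes.
\end{proof}

\paragraph{Conclusion.}
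Suppose that $P\in\cP(V,\xi)$ and that $P_+$ is contact isotopic to the identity. Lift the isotopy to a Hamiltonian isotopy of $N$, and cut off the Hamiltonian near $r=-\infty$. This gives $P'\in\cP(V,\xi)$, isotopic to the identity, with $P'_+=P_+$. Then $(P')^{-1}P$ has compact support, so $I(P)=0$ by Proposition \ref{PropVan}. Therefore $I$ descends to a homomorphism
\[
I\colon\cN\to\bigoplus_{l\geq1}\Pi .
\]
It is invariant under conjugation by $\cK$. Indeed, the lift to $N$ of a smoothly trivial contactomorphism is isotopic to the identity through diffeomorphisms commuting with translations in $r$.

By Theorem \ref{ThmCE}, each pseudo-isotopy from Proposition \ref{PropReal} is isotopic to a symplectic one. The top of the latter is smoothly isotopic to the identity. So all the invariants found in that proposition belong to $I(\cN\cap\cK)$.

For part (a), choose a homomorphism $H_2(W;\Z)\to\Z$ that is non-zero on a spherical class $\beta$, and use it to project $\bigoplus_l\Pi$ to $\Z^\infty$. For different $k$, the elements from case (i) have their first non-zero entries in different positions. The image of $\cN\cap\cK$ thus has infinite rank. By Lemma \ref{LemPoly}, its quotient by the image of $\cG=\cN\cap\cE$ is finitely generated. So the image of $\cG$ is a subgroup of infinite rank of $\Z^\infty$, and it is isomorphic to $\Z^\infty$.

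For part (b), project to $\Z_2^\infty$ and use case (ii) with all odd $k\geq3$. The same argument shows that the image of $\cG$ is infinite, hence isomorphic to $\Z_2^\infty$. This proves Theorem \ref{ThmMain}. \qed

\section{The corollaries and the rotation example}

\begin{proof}[Proof (Corollary \ref{CorGen})]
We have $X=T^*(Q\times\Sph^1)\times\C^{n-q}$. Let $\varpi$ denote the covector and $z_1=x_1+iy_1$ the first complex coordinate. We may take $V=\{\varrho=1\}$, where $\varrho=|\varpi|^2+|z|^2$. The submanifolds $\Lambda_\pm=V\cap\{x_1=\pm1\}$ are isotropic of dimension $q+1<n$.

We first show that each class in $\cE$ has a representative equal to the identity near $\Lambda=\Lambda_+\sqcup\Lambda_-$. A formal isotopy from $\phi$ to the identity restricts to a formal isotropic isotopy from $\phi|_\Lambda$ to the inclusion. It is covered by isomorphisms of the conformal symplectic normal bundles. By Gromov's $h$-principle in the subcritical range \cite[Section 2.1]{CE14}, it is homotopic with fixed ends to a genuine isotropic isotopy. By contact isotopy extension, we may then assume that $\phi$ fixes $\Lambda$ pointwise and that its action on the normal bundle is homotopic to the identity. The isotropic neighbourhood theorem with parameters \cite[Sections 2.5 and 2.6]{Gei08} deforms $\phi$ to the identity near $\Lambda$.

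Next let $Z_X$ be the Liouville field of $X$, and put $g=d\varrho(Z_X)$, which equals $1+|\varpi|^2$ on $V$. The field
\[
\mathbf w=\partial_{x_1}-\frac{y_1}{2g}\,\vf_\varrho-\frac{2x_1}{g}\,Z_X
\]
is tangent to $V$. The contact form $\alpha$ satisfies $\alpha(\mathbf w)=-y_1$ and $\mathcal L_{\mathbf w}\alpha=-(2x_1/g)\alpha$, so $\mathbf w$ is a contact vector field. Moreover
\[
dx_1(\mathbf w)=\frac{1+|\varpi|^2+y_1^2-x_1^2}{g}>0\quad\text{on }V\setminus\Lambda .
\]
Its flow thus moves any compact subset of $V\setminus\Lambda_-$ into any neighbourhood of $\Lambda_+$. Given two representatives equal to the identity near $\Lambda$, conjugating one of them by this flow makes their supports disjoint. Hence $\cE$ is abelian.

Subgroups of finitely generated abelian groups are finitely generated, so Theorem \ref{ThmMain}(b) shows that $\cE$ is not finitely generated. By a theorem of Hall \cite{Hal54}, a finitely generated group with an abelian normal subgroup and polycyclic quotient has no infinite strictly ascending chain of normal subgroups. The subgroups
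\[
\cG_j=\{x\in\cG: I_l(x)=0\text{ for all }l>j\}
\]
are normal in $\cK$. They do not stabilize, since $I(\cG)$ has infinite image in $\Z_2^\infty$. By Lemma \ref{LemPoly}, $\cK$ is therefore not finitely generated. Neither is $\pi_1(\Cont(V),\xi)$, which surjects onto it.
\end{proof}

\begin{proof}[Proof (Corollary \ref{CorInf})]
For $\wh W=T^*\Sph^2\times\C^{n-2}$ we have $\cD W\cong\Sph^2\times\Sph^{2n-2}$, and Theorem \ref{ThmMain}(a) applies. If $n\geq4$, then $\cG$ is abelian by Corollary \ref{CorGen}, so the surjection onto $\Z^\infty$ splits.
\end{proof}

\begin{proof}[Proof (Proposition \ref{PropRot})]
For $s\in[0,1]$, the diffeomorphisms
\[
(x,z,p,\theta)\mapsto(x,\,e^{2\pi i\theta}z,\,p-s\pi|z|^2,\,\theta)
\]
of $X$ commute with the Liouville flow, so they induce diffeomorphisms of $V$. For $s=0$ we get $\Psi$. For $s=1$ the Liouville form is preserved, and we get a contactomorphism $\Psi_c$. The group $SO(3)$ acts on $\cD W$ through the coordinates $(z,p)$, and $\pi_1SO(3)=\Z_2$. So $\Psi^2$ and $\Psi_c^2$ are smoothly isotopic to the identity.

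Let $c=c_1(F)\in H^2(F;\Q)$, and let $e\geq1$ be minimal with $c^e=0$. The class $c_1(\xi)$ is pulled back from $c$, so $c_1(\xi)^e=0$. Suppose that $\Psi_c^k$ is contact isotopic to the identity. Then the vertical contact distribution $\xi_k$ on its mapping torus is a pull-back of $\xi$, and hence $c_1(\xi_k)^e=0$.

On the other hand, $\Psi_c^k$ fixes $V\cap\{z=0\}=\cD F\times\Sph^1$ pointwise and rotates the normal plane by $e^{2\pi ik\theta}$. On the submanifold $\cD F\times\Sph^1\times\Sph^1$ of the mapping torus we therefore have $c_1(\xi_k)=c+k\upsilon$, where $\upsilon$ generates $H^2(\Sph^1\times\Sph^1;\Z)$. Its $e$-th power is $ek\,c^{e-1}\upsilon$. Since $\cD F$ retracts onto $F$, this vanishes only if $k=0$.
\end{proof}

\end{document}
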